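# Exact precision limits of non-Hermitian singularity-enhanced sensing with nuisance parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** A linear sensor with loss and gain responds without bound when its dynamical generator becomes singular. We determine the precision this allows for any number of modes and nuisance parameters, optimised over all probe states, adaptive controls and measurements. With $\bar n$ probe photons and port coupling $\kappa$, the minimal error approaches $1/(2\mu\sqrt{\kappa\bar n})$. Here $\mu$ is the operator-norm distance of the noise-weighted signal response from the span of the nuisance responses. The formula holds both for monochromatic probing and for a finite measurement time, with corrections that are uniform up to the singularity. Squeezed light and homodyne detection attain it. We derive the resulting scaling exponents in general and show that, at finite time, they are set by Jordan chains rather than by the pole order of the response. In particular, the nuisance-induced loss of scaling found for the parity-time symmetric dimer is specific to single-tone probing. A second tone or a shaped pulse removes it, including from the leading prefactor.

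---

*Introduction.*—The strong spectral response at exceptional points (EPs) [1] need not improve sensing, because quantum noise is amplified together with the signal [2]. At fixed probe power, however, the precision can diverge near the lasing threshold [3]. Naikoo, Chhajlany and Kołodyński [4] traced this to the singularity of the dynamical generator. If the response has a pole of order $s$ in the sensed parameter $\theta_0$, the error scales as $\theta_0^s$. They also gave a two-cavity example in which one *nuisance parameter*, unknown but of no interest, degrades $\theta_0^2$ to $\theta_0$. Their analysis, since applied to other systems [5], uses Gaussian probes at a single frequency and a high-noise approximation of the Fisher information. It does not give the optimum over probes, the scaling for general nuisance parameters, or the precision reachable in a finite time.

Parts of these questions have been answered in other settings. Optimal coherent probes follow from the derivative of the scattering matrix [6,7]. Asymptotically tight single-parameter limits for arbitrary probes were recently obtained for passive, strictly stable networks [8] and for one resonator with a noisy detector [9]. Bounds on adaptive strategies [10] have been expressed through the energy stored in a bosonic mode [11]. The time scaling of the Fisher information is known for several classes of quadratic systems [12], and the critical enhancement of a parametric oscillator is confined to a shrinking frequency band [13]. Nuisance parameters have been studied in general and in critical metrology [14], and they can be absorbed into an effective generator in Hamiltonian estimation [15]. To our knowledge, none of these works gives the attainable optimum for an active multimode sensor at threshold.

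Here we find that optimum, including its constant, for any set of nuisance parameters. We do so both in the Fourier-domain setting of Ref. [4] and for a finite measurement time.

*Multimode sensor model.*—Consider $N$ cavity modes $\hat a=(\hat a_1,\dots,\hat a_N)^{\mathrm T}$. As in Ref. [4], each is coupled at rate $\kappa$ to its own probing channel. In a rotating frame [16],

$$
\partial_t\hat a=-iH_\theta\hat a+\sqrt\kappa\,\hat A_{\rm in}+L_-\hat B_{-,\rm in}-L_+\hat B_{+,\rm in}^{\ddagger},\qquad \hat A_{\rm out}=\hat A_{\rm in}-\sqrt\kappa\,\hat a, \tag{1}
$$

where $\ddagger$ denotes the entrywise adjoint. The loss and gain channels $\hat B_\mp$ are inaccessible and start in the vacuum. A thermal bath counts as one channel of each kind. The generator is

$$
H_\theta=h-\tfrac i2\big(\kappa I+L_-L_-^\dagger-L_+L_+^\dagger\big)=H-\sum_{j=0}^m\theta_jn_j . \tag{2}
$$

The $N\times N$ matrices $h=h^\dagger$ and $L_\pm$ may all depend smoothly on $\theta\in\mathbb R^{m+1}$. The $n_j$ are arbitrary complex matrices, linearly independent over $\mathbb R$. We estimate $\theta_0$ and treat $\theta_1,\dots,\theta_m$ as nuisance parameters. We assume that every mode is noisy, in the sense that

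$$
D:=L_-L_-^\dagger+L_+L_+^\dagger>0 . \tag{3}
$$

The parity-time symmetric dimer of Ref. [4] has $H=\bar H:=\sigma_x-i\sigma_z$. The values used in its Fig. 3 correspond to $\kappa=1$, $L_-L_-^\dagger=\mathrm{diag}(2,3)$ and $L_+L_+^\dagger=\mathrm{diag}(1,6)$.

*Linear response in the Fourier and time domains.*—The response at frequency $\omega$, and the response on $L^2([0,T];\mathbb C^N)$, are

$$
G[\omega]=i(\omega-H_\theta)^{-1},\qquad (G_Tu)(t)=\int_0^t e^{-iH_\theta(t-t')}u(t')\,dt' . \tag{4}
$$

We consider two kinds of experimental shot.

In a *Fourier-domain shot*, the modes at a finite set $W$ of frequencies (tones) are used once, and $G:=\bigoplus_{\omega\in W}G[\omega]$. Reference [4] takes $W=\{0\}$. As there, this channel is defined wherever $G$ exists, although it describes a steady state only if the sensor is stable.

In a *finite-time shot*, the cavities start empty and are probed for a time $T$, and $G:=G_T$. This remains meaningful at the threshold itself.

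In both cases, with $E:=(L_-,-L_+)$ and $\hat e:=(\hat B_{-,\rm in};\hat B^\ddagger_{+,\rm in})$,

$$
\hat A_{\rm out}=(I-\kappa G)\hat A_{\rm in}-\sqrt\kappa\,GE\,\hat e . \tag{5}
$$

At finite time there is an additional term $-\sqrt\kappa\,e^{-iH_\theta t}\hat a(0)$. For $v\in\mathbb R^{m+1}$ we write $n_v=\sum_jv_jn_j$ and $\partial_v=\sum_jv_j\partial_{\theta_j}$, so that $\partial_vG=iGn_vG$.

*Multiparameter estimation with arbitrary strategies.*—A strategy consists of $\nu$ shots and any measurement. The probes may be non-Gaussian, entangled with ancillas and across shots, and adapted to earlier outputs, also within a finite-time shot. The only constraint is that the mean number of injected photons per shot is at most $\bar n$.

Let $F$ be the classical Fisher information matrix of the outcomes, divided by $\nu$. Locally unbiased estimators obey $\nu\,\mathrm{Var}\,\tilde\theta_0\ge[F^{-1}]_{00}$, and $1/[F^{-1}]_{00}=\min_{v_0=1}v^{\mathrm T}Fv$ [14]. The ultimate error $\Delta$ is therefore defined by

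$$
\Delta^{-2}:=\sup_{\rm strategies}\ \min_{v_0=1}v^{\mathrm T}Fv . \tag{6}
$$

We show that it is governed by the single number

$$
\mu:=\min_{v_0=1}\|K_v\|,\qquad K_v:=D^{-1/2}n_vG , \tag{7}
$$

where $\|\cdot\|$ is the operator norm. Computing $\mu$ is a convex problem in $m$ real variables.

Rates are measured in a fixed unit. The letter $C$ denotes constants that depend only on $N$, $\kappa$, the $n_j$, and upper bounds on $\|H_\theta\|$, $\|L_\pm\|$, $\|\partial_jL_\pm\|$ and $\|D^{-1}\|$. In Theorem 1 they may also depend on the number and range of the tones, and in Theorem 2 on $\|L_-^{-1}\|$. They never depend on $\bar n$, on $T$, or on the distance from a singularity. The symbol $\asymp$ means equality up to constant factors.

*Ultimate sensitivities.*—Our main results are proved in Apps. A–D.

**Theorem 1 (Fourier domain).** *For every $\bar n>0$ and every $\zeta\ge0$ with $\sinh^2\zeta\le\bar n$,*

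$$
\frac{4\kappa(\bar n-\sinh^2\zeta)}{1+Ce^{-2\zeta}}\,\mu^2\ \le\ \Delta^{-2}\ \le\ (4\kappa\bar n+C)\,\mu^2 . \tag{8}
$$

**Theorem 2 (finite time).** *Suppose that $L_-$ is invertible and that no eigenvalue of $H_\theta$ has positive imaginary part. Then, for $\bar n\ge T\ge1$,*

$$
\left|\frac{\Delta^{-2}}{4\kappa\bar n\mu^2}-1\right|\le C\left(\frac T{\bar n}\right)^{1/3}. \tag{9}
$$

*Moreover, coherent probes alone achieve $\Delta^{-2}\ge\bar n\mu^2/C$.*

In both settings, bright probes therefore give

$$
\Delta\simeq\frac1{2\mu\sqrt{\kappa\bar n}} . \tag{10}
$$

This value is reached without feedback or ancillas. It suffices to alternate between at most $m+1$ displaced squeezed probes and to use homodyne detection. Coherent light ($\zeta=0$) loses only a constant factor, even as $\mu\to\infty$. The condition on $L_-$ holds if every cavity has some absorption, or if the baths have nonzero temperature, as in the example of Ref. [4].

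Equation (7) has a simple reading. The probe builds up a field through $G$, and the perturbation $n_v$ turns this field into a force that competes with noise of covariance $D$. Force and noise leave the sensor through the same response, which cancels. The enhancement thus comes entirely from the build-up of the field, in agreement with the limits at fixed stored energy [2,11].

*Scaling in the presence of nuisance parameters.*—The theorems reduce the scaling exponents to linear algebra (App. E). First take the setting of Ref. [4]: $W=\{0\}$, $\theta=(\theta_0,0,\dots,0)$ and $\det(\theta_0n_0-H)\not\equiv0$. Let $s$ be the pole order of $G$ at $\theta_0=0$. Define

$$
\mathcal G_{jk}:=\mathrm{Re}\,\mathrm{Tr}\big[(n_jG)^\dagger n_kG\big],
$$

and let $\bar{\mathcal G}$ be its block with $j,k\ge1$.

**Corollary 1.** *For any fixed $\bar n>0$, $\Delta\asymp|\theta_0|^\sigma$ as $\theta_0\to0$, where $2\sigma$ is the pole order of the rational function $\det\mathcal G/\det\bar{\mathcal G}$. The exponent is an integer with $0\le\sigma\le s$. Without nuisance parameters, $\sigma=s$. If $H$ is singular and the only nuisance parameter is its overall scale, $n_1=H$, then $\sigma=1$ for every $s$.*

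Thus no probe state improves on the law $\theta_0^s$, and the high-noise approximation is not needed to establish it. The last statement shows that the degradation observed in Ref. [4] occurs for every singular sensor with an uncalibrated scale.

At finite time a different structure matters. Let $P_\lambda$ be the spectral projectors of $H$. Define the nested subspaces

$$
\mathcal E_0=\mathbb C^N,\qquad \mathcal E_l=\bigoplus_{\lambda\in\mathbb R}\mathrm{ran}\,(H-\lambda)^{l-1}P_\lambda\quad(l\ge1). \tag{11}
$$

They are built from the Jordan chains of the eigenvalues at threshold. A resonant drive of constant amplitude can make the field in $\mathcal E_l$ grow as $t^l$.

**Corollary 2.** *Under the assumptions of Theorem 2 at $\theta=0$, let $k$ be the largest $l$ for which the restriction $n_0|_{\mathcal E_l}$ is not in the real span of $n_1|_{\mathcal E_l},\dots,n_m|_{\mathcal E_l}$. Then*

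$$
\Delta\asymp\bar n^{-1/2}\,T^{-k}. \tag{12}
$$

At fixed photon flux this gives $\Delta\asymp T^{-k-1/2}$. Nuisance parameters lower the exponent exactly when they can imitate the signal on the fastest-growing subspace on which it acts.

*Two-cavity sensor.*—Table I compares the exponents for $H=\bar H$ (App. F).

| Signal $n_0$ | Nuisance $n_1$ | Pole order $s$ | Single tone: $\sigma$ | Finite time: $k$ |
|---|---|---|---|---|
| $I$ (common frequency) | none | 2 | 2 | 2 |
| $I$ | $\sigma_x$ (coupling) | 2 | 2 | 2 |
| $I$ | $\bar H$ (overall scale) | 2 | 1 | 2 |
| $I$ | $\sigma_y$ (coupling phase) | 2 | 1 | 1 |
| $\sigma_x$ (coupling) | none | 1 | 1 | 2 |
| $\sigma_x$ | $i\sigma_z$ (gain–loss rate) | 1 | 0 | 1 |

**Table I.** Exponents of the ultimate error for the dimer.

The first three values of $\sigma$, and the fifth, agree with Ref. [4] and now hold for all strategies. The last row shows that a singularity-breaking nuisance parameter can remove the single-tone divergence entirely.

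The third row is the central example of Ref. [4]. With the two tones $W=\{0,-2\theta_0\}$, we find

$$
\mu=\|D^{-1/2}\bar H\|\,\theta_0^{-2}+O(|\theta_0|^{-1}) \tag{13}
$$

whether or not $\theta_1$ is known. The quadratic scaling is therefore restored with its full prefactor. Likewise, at finite time and with or without this nuisance parameter,

$$
\Delta=\frac{\beta^2}{2\|D^{-1/2}\bar H\|\sqrt{\kappa\bar n}\;T^2}\Big[1+O\big(T^{-1}+(T/\bar n)^{1/3}\big)\Big]. \tag{14}
$$

Here $\beta\approx1.875$ is the first positive root of $\cos\beta\cosh\beta=-1$. For the parameters of Ref. [4], $\Delta\simeq1.86/(\sqrt{\bar n}\,T^2)$. Equation (14) does not depend on $\theta_0$, so the divergence at $\theta_0\to0$ is replaced by a growth with measurement time that is available at any detuning. By contrast, no strategy removes the finite-time penalties in the fourth and sixth rows.

*Conclusions.*—We have found the ultimate precision of singularity-enhanced sensors for any number of modes and nuisance parameters, together with Gaussian strategies that attain it. The exponents $\sigma$ and $k$ distinguish the nuisance effects caused by single-tone probing from those that cannot be avoided.

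The results concern local estimation, so the optimal probes depend on the working point. They assume linear dynamics and a port on every cavity, and they do not count the pump energy as a resource. Partial access, as in Ref. [8], and gain saturation are not covered.

## Appendix A: Bounding the Fisher information

Below, $\|\cdot\|_2$ denotes the Hilbert–Schmidt norm.

### 1. Purification

For any purification $\Psi$ of the final state, $\nu\,v^{\mathrm T}Fv\le4\|\partial_v\Psi\|^2$ [17]. A purified strategy alternates $\theta$-independent isometries with dilations $\mathcal U$ of the $\theta$-dependent channel. Each dilation maps $\partial_v\Psi$ to $\mathcal U\partial_v\Psi+(\partial_v\mathcal U)\Psi$. If $\mathcal U^\dagger\partial_v\mathcal U=0$, the two terms are orthogonal. Hence, as in Refs. [10,11],

$$
\nu\,v^{\mathrm T}Fv\le4\sum_{\rm steps}\|(\partial_v\mathcal U)\Psi_{\rm step}\|^2 . \tag{A1}
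$$

### 2. Homodyne detection

We use the standard displaced squeezed probes [18]. Given a vector $g$, set $\psi=-iD^{-1/2}g$ and choose $\varphi$ such that $G^\dagger\varphi=\psi$. At finite time we require $g\in H_0^1$, meaning that $\dot g\in L^2$ and $g(0)=g(T)=0$. Then $\varphi=-\dot\psi-iH_\theta^\dagger\psi$.

We measure $\hat y=\langle\varphi,\hat A_{\rm out}\rangle+{\rm h.c.}$ By Eq. (5),

$$
\hat y=\langle\varphi-\kappa\psi,\hat A_{\rm in}\rangle-\sqrt\kappa\,\langle E^\dagger\psi,\hat e\rangle+{\rm h.c.}
$$

The initial cavity field drops out because its coefficient is proportional to $\psi(0)=0$.

Squeeze the input quadrature that appears here, with squeezing parameter $\zeta$. Then displace the input by $\sqrt{n'}\,u$, where $\|u\|=1$ and $n'=\bar n-\sinh^2\zeta$. Using $\partial_vG=iGn_vG$ and $EE^\dagger=D$, we obtain

$$
\partial_v\langle\hat y\rangle=2\kappa\sqrt{n'}\,\mathrm{Re}\langle g,K_vu\rangle,\qquad
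\mathrm{Var}\,\hat y=\kappa\|g\|^2+e^{-2\zeta}\|\varphi-\kappa\psi\|^2 . \tag{A2}
$$

Now use the setting $(u_i,g_i)$ with probability $p_i$, and centre each $\hat y_i$ at the working point. The Cramér–Rao inequality for this statistic reads

$$
v^{\mathrm T}Fv\ge\frac{\big(\sum_ip_i\,\partial_v\langle\hat y_i\rangle\big)^2}{\sum_ip_i\,\mathrm{Var}\,\hat y_i}. \tag{A3}
$$

### 3. Elimination of nuisance parameters

The next lemma is a form of the classical characterisation of best approximations [19].

**Lemma 1.** *Let $v\mapsto K_v$ be an injective real-linear map into compact operators. Let $K$ attain $\mu=\min_{v_0=1}\|K_v\|$. There are at most $m+1$ unit vectors $u_i$ and probabilities $p_i$ such that $\|Ku_i\|=\mu$ and*

$$
\sum_ip_i\,\mathrm{Re}\langle Ku_i,K_vu_i\rangle=\mu^2\quad\text{whenever }v_0=1 . \tag{A4}
$$

*Proof.* Write $K_v=\sum_jv_jK_j$. Let $\mathcal S$ be the unit sphere of the top eigenspace of $K^\dagger K$, which is finite dimensional. The points $(\mathrm{Re}\langle Ku,K_ju\rangle)_{j=1}^m$ with $u\in\mathcal S$ form a compact subset of $\mathbb R^m$.

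Suppose that its convex hull does not contain $0$. By separation, some real combination $K'$ of $K_1,\dots,K_m$ satisfies $\mathrm{Re}\langle Ku,K'u\rangle\le-\delta<0$ on $\mathcal S$. Degenerate perturbation theory then gives $\|K+tK'\|^2\le\mu^2-2\delta t+O(t^2)$ for small $t>0$. This contradicts minimality.

By Carathéodory's theorem, $0$ is therefore a convex combination of at most $m+1$ of these points. Equation (A4) follows because $K_v-K$ is a real combination of $K_1,\dots,K_m$. ∎

## Appendix B: Ultimate error in the Fourier domain

We prove Theorem 1. All matrices are understood as direct sums over $W$. Since $G^{-1}$ is bounded and the $n_j$ are independent,

$$
|v|+\|n_vG\|\le C\|K_v\| . \tag{B1}
$$

### 1. Attainability

Take $K$, $u_i$ and $p_i$ from Lemma 1, and set $g_i=Ku_i$. Then

$$
\|\varphi_i-\kappa\psi_i\|=\|((G^\dagger)^{-1}-\kappa)\psi_i\|\le C\mu .
$$

For every $v$ with $v_0=1$, the numerator of Eq. (A3) equals $4\kappa^2n'\mu^4$. The denominator is at most $\kappa\mu^2(1+Ce^{-2\zeta})$. This proves the left inequality in Eq. (8).

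### 2. Bound on all strategies

Write Eq. (5) as $\hat A_{\rm out}=S\hat b$, with $\hat b=(\hat A_{\rm in};\hat e)$ and $S=(I-\kappa G,\,-\sqrt\kappa GE)$. The commutators $[\hat b_\alpha,\hat b_\beta^\dagger]$ form the matrix $J=\mathrm{diag}(I,I,-I)$. Equation (2) gives $SJS^\dagger=I$, so $(\partial_vS)JS^\dagger$ is anti-Hermitian. Define

$$
P=\begin{pmatrix}0\\-\kappa^{-1/2}E^\dagger D^{-1}G^{-1}\end{pmatrix},\qquad R=P\,\partial_vS,\qquad Q=R-JR^\dagger J-RJ(PS)^\dagger J .
$$

Since $SP=I$, direct multiplication shows that $SQ=\partial_vS$ and that $JQ$ is anti-Hermitian.

The operator $\hat Q=\hat b^\dagger JQ\hat b$ is then anti-Hermitian and satisfies $[\hat b,\hat Q]=Q\hat b$. Let $\hat U$ be a Gaussian unitary dilation of the channel at $\theta$. The unitary $\hat Ue^{\delta\hat Q}$ produces the output $Se^{\delta Q}\hat b$, so it dilates the channel at $\theta+\delta v$ to first order in $\delta$.

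We have

$$
G^{-1}\partial_vS=\big(-i\kappa\,n_vG,\ -\sqrt\kappa\,(in_vGE+\partial_vE)\big),\qquad G^{-1}S=(G^{-1}-\kappa,\,-\sqrt\kappa E).
$$

Together with Eq. (B1), this gives $\|Q\|\le C\|K_v\|$.

The probe rows of $P$ vanish, so the probe–probe block of $Q$ is zero. Its environment–probe block is

$$
M=\begin{pmatrix}M_-\\M_+\end{pmatrix}=i\sqrt\kappa\,E^\dagger D^{-1}n_vG,\qquad M^\dagger M=\kappa K_v^\dagger K_v .
$$

The expectation of $\hat Q$ in the environment vacuum is thus an imaginary number. We subtract it, which only changes a global phase. Then $\mathcal U^\dagger\partial_v\mathcal U=0$.

On the environment vacuum, the remaining operator has three mutually orthogonal parts:

- One creates a loss photon, with squared norm $\langle\hat A_{\rm in}^\dagger M_-^\dagger M_-\hat A_{\rm in}\rangle$.
- One creates a gain photon, with squared norm $\langle\hat A_{\rm in}^\dagger M_+^\dagger M_+\hat A_{\rm in}\rangle+\|M_+\|_2^2$.
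- One creates a pair of environment photons, with squared norm at most $C\|Q\|^2$.

Their sum is at most $(\kappa\langle\hat A_{\rm in}^\dagger\hat A_{\rm in}\rangle+C)\|K_v\|^2$. Equation (A1) gives $v^{\mathrm T}Fv\le(4\kappa\bar n+C)\|K_v\|^2$. Minimising over $v$ with $v_0=1$ completes the proof. ∎

## Appendix C: Norms of the finite-time response

A finite measurement time amounts to evaluating the response at a distance $1/T$ from the real axis.

**Lemma 2.** *Let the spectrum of $H_\theta$ lie in $\mathrm{Im}\,\lambda\le0$, and let $T\ge1$. For any matrix $n$, put $\rho=\sup_{\omega\in\mathbb R}\|nG[\omega+i/T]\|$. Then*

$$
\rho/C\le\|nG_T\|\le e\rho,\qquad \|n\|+\|\partial_t\,nG_T\|+T^{-1/2}\|nG_T\|_2\le C\rho . \tag{C1}
$$

*Proof.* Write $z=\omega+i/T$. First, $\|n\|\le\rho\,\|i/T-H_\theta\|\le C\rho$. Since $\|G[z]\|\le2/|z|$ for $|z|\ge2\|H_\theta\|$, it follows that

$$
\|nG[z]\|\le C\rho/(1+|\omega|). \tag{C2}
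$$

Extend $u$ by zero beyond $T$, and solve $\dot x=-iH_\theta x+u$ with $x(0)=0$. The Fourier transforms of $e^{-t/T}x$ and $e^{-t/T}\dot x$ are $G[z]$ and $-izG[z]$ times that of $e^{-t/T}u$. Plancherel's theorem and Eq. (C2) give $\|nG_T\|\le e\rho$ and $\|\partial_tnG_T\|\le C\rho$. In the same way,

$$
\|nG_T\|_2^2\le T\!\int_0^T\!\|ne^{-iH_\theta t}\|_2^2\,dt\le e^2T\!\int\!\frac{d\omega}{2\pi}\|nG[z]\|_2^2\le CT\rho^2 .
$$

For the lower bound, let $p(z)=\det(z-H_\theta)$, and let $\mathcal A(z)$ be the adjugate of $z-H_\theta$. Fix a nonzero smooth function $b$ with compact support in $(0,1)$, and denote its Fourier transform by $\tilde b$. Put $f(t)=e^{-i\omega t}b(t/T)$.

For a unit vector $u_0\in\mathbb C^N$, the input $u=p(i\partial_t)f\,u_0$ produces exactly $G_Tu=i\mathcal A(i\partial_t)f\,u_0$. Every eigenvalue satisfies $|z-\lambda|\ge1/T$, and so

$$
|\omega+\xi/T-\lambda|\le(1+|\xi-i|)\,|z-\lambda|\qquad(\xi\in\mathbb R).
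$$

Therefore

$$
\|u\|^2=T\!\int\!\frac{d\xi}{2\pi}\,|p(\omega+\xi/T)|^2|\tilde b(\xi)|^2\le CT|p(z)|^2 ,
$$

$$
\|nG_Tu\|^2=T\!\int\!\frac{d\xi}{2\pi}\,|n\mathcal A(\omega+\xi/T)u_0|^2|\tilde b(\xi)|^2\ge\frac TC\,|n\mathcal A(z)u_0|^2 .
$$

The last step holds because polynomials of degree below $N$ form a finite-dimensional space. On it, evaluation at $\xi=i$ is bounded by the $|\tilde b|^2$-weighted norm.

Dividing the two estimates gives $\|nG_T\|\ge|nG[z]u_0|/C$ for all $\omega$ and $u_0$. ∎

Applying the lemma to $n=D^{-1/2}n_v$ yields

$$
|v|+\|\partial_tK_v\|+T^{-1/2}\|K_v\|_2\le C\|K_v\| . \tag{C3}
$$

## Appendix D: Ultimate error at finite time

We prove Theorem 2.

### 1. Attainability

For $0<\varepsilon\le1$, let $\Pi=(1-\varepsilon\partial_t^2)^{-1}$ with Dirichlet conditions on $[0,T]$. It is a positive, injective contraction. Integration by parts gives

$$
\|\Pi f\|^2+\varepsilon\|\partial_t\Pi f\|^2=\langle f,\Pi f\rangle=\|f\|^2-\min_{g\in H^1_0}\big(\|f-g\|^2+\varepsilon\|\dot g\|^2\big). \tag{D1}
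$$

We first show that this smoothing costs little. Let $f=K_vu$, where $u$ is a top singular vector of $K_v$. Then $f(0)=0$, and Eq. (C3) gives $\|\dot f\|\le C\|f\|$. Hence $\sup_t|f|^2\le2\|f\|\|\dot f\|\le C\|f\|^2$.

The trial function $g=f\min\{1,(T-t)/\sqrt\varepsilon\}$ satisfies

$$
\|f-g\|^2+\varepsilon\|\dot g\|^2\le3\sqrt\varepsilon\,\sup_t|f|^2+2\varepsilon\|\dot f\|^2\le C\sqrt\varepsilon\,\|f\|^2 .
$$

This holds for every $v$, so

$$
\tilde\mu^2:=\min_{v_0=1}\|\Pi^{1/2}K_v\|^2\ge(1-C\sqrt\varepsilon)\,\mu^2 . \tag{D2}
$$

Apply Lemma 1 to the family $\Pi^{1/2}K_v$, with minimiser $\Pi^{1/2}K$, and set $g_i=\Pi Ku_i$. By Eqs. (A4) and (D1),

$$
\sum_ip_i\,\mathrm{Re}\langle g_i,K_vu_i\rangle=\tilde\mu^2\quad(v_0=1),\qquad \|g_i\|^2+\varepsilon\|\dot g_i\|^2=\tilde\mu^2 .
$$

Equation (A2) gives, for some constant $C_1$,

$$
\mathrm{Var}\,\hat y_i\le\kappa\big[\|g_i\|^2+C_1e^{-2\zeta}(\|g_i\|^2+\|\dot g_i\|^2)\big].
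$$

Choose $e^{2\zeta}=\bar n^{2/3}$ and $\varepsilon=C_1\bar n^{-2/3}$. Then $\mathrm{Var}\,\hat y_i\le\kappa(1+\varepsilon)\tilde\mu^2$ and $n'\ge\bar n-\bar n^{2/3}/4$. Equation (A3) yields

$$
\Delta^{-2}\ge\frac{4\kappa n'\tilde\mu^2}{1+\varepsilon}\ge4\kappa\bar n\mu^2\,(1-C\bar n^{-1/3}). \tag{D3}
$$

If this choice gives $\varepsilon>1$, the final bound holds trivially after enlarging $C$.

For coherent probes, take $\zeta=0$ and a fixed $\varepsilon$ for which Eq. (D2) gives $\tilde\mu^2\ge\mu^2/2$. Then $\mathrm{Var}\,\hat y_i\le C\tilde\mu^2$, and so $\Delta^{-2}\ge\bar n\mu^2/C$.

### 2. Bound on all adaptive strategies

We use the freedom of purification of Refs. [10,11], and share the signal between the loss and gain environments as in Refs. [9,20]. The additional ingredient is a displacement of the environment that is controlled by its own earlier outputs.

*Choice of purification.* Discretise time in steps $dt$. Terms of higher order in $dt$ vanish in the Markov limit that defines Eq. (1). The probe coupling and all controls are independent of $\theta$. The remaining evolution has Kraus operators

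$$
1-dt\,\big(i\hat a^\dagger h\hat a+\tfrac12\hat\ell^\dagger\hat\ell\big),\qquad \sqrt{dt}\,\hat\ell_\alpha ,
$$

where $\hat\ell=(\hat\ell_-;\hat\ell_+)$, $\hat\ell_-=L_-^\dagger\hat a$ and $\hat\ell_+=(L_+^\dagger\hat a)^\ddagger$. They correspond to the states $|0\rangle$ and $|\alpha\rangle$ of the current time bin of the environment.

At the parameter value $\theta+\delta v$, follow each step by the unitary

$$
\exp\delta\Big[\sum_{\alpha\beta}q_{\alpha\beta}|\alpha\rangle\langle\beta|+\sqrt{dt}\sum_\alpha\big(\hat w_\alpha|\alpha\rangle\langle0|-{\rm h.c.}\big)+i\phi\,dt\,|0\rangle\langle0|\Big].
$$

Here $q$ is anti-Hermitian, $\phi$ is real, and the $\hat w_\alpha$ act on earlier bins of the environment. This unitary leaves the accessible state unchanged. Writing $\partial=\partial_v$ and $\hat\ell'=\partial\hat\ell+q\hat\ell+\hat w$, we find

$$
\|(\partial\mathcal U)\Psi\|^2=dt\,\langle\hat\ell'^\dagger\hat\ell'\rangle, \tag{D4}
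$$

$$
\mathcal U^\dagger\partial\mathcal U=dt\Big[-i\hat a^\dagger\partial h\,\hat a+\tfrac12(\hat\ell^\dagger\partial\hat\ell-{\rm h.c.})+\hat\ell^\dagger q\hat\ell+(\hat\ell^\dagger\hat w-{\rm h.c.})+i\phi\Big]. \tag{D5}
$$

Let $\hat o$ be an $N$-vector of operators on the earlier bins, specified below. Put

$$
Y=\partial L_+^\dagger-iL_+^\dagger D^{-1}n_v,\qquad Z=L_-^{-1}L_+Y,\qquad \hat w_-=-Z\hat o,\qquad \hat w_+=-(Y\hat o)^\ddagger .
$$

Then $\|Y\|,\|Z\|\le C|v|$. The terms containing $\hat w$ in Eq. (D5) add up to $\hat a^\dagger(L_+Y-L_-Z)\hat o-{\rm h.c.}=0$.

Let $q$ act only on the loss indices, with

$$
L_-qL_-^\dagger=i\partial h-\tfrac12\big(L_-\partial L_-^\dagger-\partial L_-L_-^\dagger\big)-\tfrac12\big(\partial L_+L_+^\dagger-L_+\partial L_+^\dagger\big).
$$

The right-hand side is anti-Hermitian, as required. This choice cancels the normally ordered quadratic terms in Eq. (D5), and $\phi$ cancels the remaining constant. Hence Eq. (A1) applies.

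By Eq. (2), $L_-(\partial L_-^\dagger+qL_-^\dagger)=-in_v+L_+\partial L_+^\dagger$. With $\hat d:=\hat a-\hat o$, it follows that

$$
\hat\ell'_-=-iL_-^\dagger D^{-1}n_v\hat a+Z\hat d,\qquad (\hat\ell'_+)^\ddagger=iL_+^\dagger D^{-1}n_v\hat a+Y\hat d . \tag{D6}
$$

The normally ordered squares of the two leading terms add up to $\hat a^\dagger n_v^\dagger D^{-1}n_v\hat a$.

*Tracking the cavity field.* We choose $\hat o$ as a Luenberger observer [21] of $\hat a$, driven by the lost light $\hat B_{-,\rm out}=\hat B_{-,\rm in}-L_-^\dagger\hat a$. For a bandwidth $\Omega\ge1$,

$$
\hat o(t)=(iH_\theta-\Omega)(L_-^\dagger)^{-1}\int_0^te^{-\Omega(t-t')}\hat B_{-,\rm out}(t')\,dt' .
$$

Its commutator matrix $[\hat o_i,\hat o_j^\dagger]$ has norm at most $C\Omega$. By Eq. (1),

$$
\partial_t\hat d=-\Omega\hat d+\sqrt\kappa\hat A_{\rm in}+\big[L_--(iH_\theta-\Omega)(L_-^\dagger)^{-1}\big]\hat B_{-,\rm in}-L_+\hat B_{+,\rm in}^\ddagger . \tag{D7}
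$$

Thus $\hat d$ is strongly damped even when $\hat a$ is critical.

*Estimates.* For an operator vector $\hat x(t)$, define $[\![\hat x]\!]^2=\int_0^T\langle\hat x^\dagger\hat x\rangle dt$, averaged over the shots. This is a seminorm.

Equations (1) and (D7) hold for any strategy if $\hat A_{\rm in}$ is understood as the Heisenberg field that reaches the sensor. The photon constraint reads $[\![\hat A_{\rm in}]\!]^2\le\bar n$. The operators $\hat a(0)$ and $\hat B_{-,\rm in}$ annihilate the initial state. Solving the two equations and using the triangle inequality, we get

$$
[\![D^{-1/2}n_v\hat a]\!]\le\sqrt{\kappa\bar n}\,\|K_v\|+\|K_vL_+\|_2,\qquad [\![\hat d]\!]\le\frac{\sqrt{\kappa\bar n}}\Omega+C\sqrt{\frac T\Omega}.
$$

The operators $\hat a(t)$ commute with earlier outputs, and $(\hat\ell'_+)^\ddagger=\partial L_+^\dagger\hat a-Y\hat o$. Normal ordering of the gain terms in Eq. (D4) therefore adds at most $C\Omega|v|^2$ per unit time.

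Combining these estimates with Eqs. (A1), (C3) and (D6) gives

$$
\tfrac12\sqrt{v^{\mathrm T}Fv}\le\|K_v\|\Big[\sqrt{\kappa\bar n}+C\big(\sqrt{\bar n}/\Omega+\sqrt{\Omega T}\big)\Big].
$$

Take $\Omega=(\bar n/T)^{1/3}$ and minimise over $v$ with $v_0=1$. This yields

$$
\Delta^{-2}\le4\kappa\bar n\mu^2\big[1+C(T/\bar n)^{1/3}\big],
$$

which together with Eq. (D3) proves Theorem 2. ∎

## Appendix E: Scaling exponents

### 1. Single-tone probing

By Theorem 1 with $\zeta=0$, $\Delta\asymp1/\mu$. Equivalence of matrix norms and the Schur complement formula give

$$
\mu^2\asymp\min_{v_0=1}v^{\mathrm T}\mathcal Gv=\det\mathcal G/\det\bar{\mathcal G}.
$$

This ratio is rational in the real variable $\theta_0$. By Eq. (B1), it is bounded below by a positive constant on both sides of zero. Its pole order is therefore an even integer $2\sigma\ge0$. The choice $v=(1,0,\dots,0)$ shows that $\sigma\le s$.

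Let $m=0$ and $s\ge1$, and expand $G=\theta_0^{-s}(X_0+O(\theta_0))$ with $X_0\ne0$. The identity $(\theta_0n_0-H)G=iI$ implies $HX_0=0$. If also $n_0X_0=0$, then $\theta_0n_0-H$ would be singular for every $\theta_0$. Hence $n_0X_0\neq0$ and $\sigma=s$.

Finally, let $m=1$ and $n_1=H$. The choice $v_1=-1/\theta_0$ gives $n_vG=iI/\theta_0$, so $\sigma\le1$. For $0\ne x\in\ker H$, we have $n_0x\ne0$ and $Gn_0x=ix/\theta_0$. Thus $n_vG\,n_0x=in_0x/\theta_0$ for every $v_1$, so $\sigma\ge1$. This proves Corollary 1. ∎

### 2. Finite-time probing

Here the constants may depend on $H$. The resolvent has the expansion

$$
G[z]=i\sum_\lambda\sum_{l\ge1}\frac{(H-\lambda)^{l-1}P_\lambda}{(z-\lambda)^l}.
$$

On the line $\mathrm{Im}\,z=1/T$, the terms with nonreal $\lambda$ are bounded uniformly in $T$. For real $\lambda$ we have $|z-\lambda|\ge1/T$. Hence

$$
\sup_\omega\|nG[\omega+i/T]\|\le C\sum_{l\ge0}T^l\,\|n|_{\mathcal E_l}\| .
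$$

Conversely, for real $\lambda$ and $z=\lambda+(\xi+i)/T$,

$$
nG[z]P_\lambda=i\sum_{l\ge1}(\xi+i)^{-l}\,T^l\,n(H-\lambda)^{l-1}P_\lambda .
$$

The functions $(\xi+i)^{-l}$ are linearly independent. The supremum over $\xi\in\mathbb R$ therefore bounds each coefficient, up to a constant. Lemma 2 covers the term $l=0$ and then gives

$$
\|K_v\|\asymp\sum_{l\ge0}T^l\,\|n_v|_{\mathcal E_l}\| .
$$

By the definition of $k$, the norm $\|n_v|_{\mathcal E_k}\|$ is bounded away from zero on the set $v_0=1$. Also, some fixed $v$ with $v_0=1$ makes $n_v$ vanish on $\mathcal E_{k+1}$, and hence on all later subspaces. Thus $\mu\asymp T^k$, and Theorem 2 proves Corollary 2. ∎

## Appendix F: Two-cavity sensor

### 1. Entries of Table I

Use the orthonormal basis $x_1=(1,i)^{\mathrm T}/\sqrt2$ and $x_2=(i,1)^{\mathrm T}/\sqrt2$. Then $\bar H=2x_1x_2^\dagger$, the matrix $\sigma_x$ exchanges $x_1$ and $x_2$, $\sigma_y=\mathrm{diag}(1,-1)$, and $i\sigma_z=\sigma_x-\bar H$.

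We have $\mathcal E_1=\mathbb C^2$, $\mathcal E_2=\mathbb Cx_1$ and $\mathcal E_3=0$. Hence $k=1$ if $n_0x_1$ is a real multiple of $n_1x_1$, and $k=2$ otherwise. This gives the last column.

For $n_0=I$, the response is $G=i(\theta_0^{-1}I+\theta_0^{-2}\bar H)$. Therefore

$$
n_vGx_1=i\theta_0^{-1}n_vx_1,\qquad n_vGx_2=i\theta_0^{-2}(2n_vx_1+\theta_0n_vx_2).
$$

The last bracket takes the following forms.

- For $n_1=\sigma_x$, it is $(2+v_1\theta_0)x_1+(2v_1+\theta_0)x_2$. Its norm is at least $1$ when $|\theta_0|\le1$, so $\sigma=2$.
- For $n_1=\sigma_y$, it is $2(1+v_1)x_1+\theta_0(1-v_1)x_2$. Its minimal norm is of order $|\theta_0|$, and $v_1=-1$ achieves this order with $n_vx_1=0$. So $\sigma=1$.

The cases with no nuisance parameter and with $n_1=\bar H$ follow from Corollary 1.

For $n_0=\sigma_x$ and $n_1=i\sigma_z$,

$$
n_vG=i\,\mathrm{diag}\Big(\frac{1-v_1}{\theta_0-2},\ \frac{1+v_1}{\theta_0}\Big).
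$$

Setting $v_1=0$ gives $s=1$. Setting $v_1=-1$ gives $\sigma=0$ when the nuisance parameter is present.

### 2. Two tones

Let $n_0=I$, $n_1=\bar H$ and $\delta=\omega+\theta_0$. Then

$$
n_vG[\omega]=i\big[\delta^{-1}I+(\delta^{-2}+v_1\delta^{-1})\bar H\big].
$$

The two tones have $\delta=\pm\theta_0$. The larger modulus of the two coefficients of $\bar H$ is $\theta_0^{-2}+|v_1/\theta_0|$, which is smallest at $v_1=0$. This proves Eq. (13).

### 3. Finite time

The propagator is $e^{-iH_\theta t}=e^{i\theta_0t}(I-i\bar Ht)$. Conjugation by the unitary multiplication operator $e^{i\theta_0t}$ removes the phase. Rescale time to $[0,1]$, and let $(Vu)(t)=\int_0^tu(t')\,dt'$. Then $n_vG_T$ is unitarily equivalent to

$$
TV\otimes I+(v_1TV-iT^2V^2)\otimes\bar H .
$$

Since $V$ has a real kernel, the operators $v_1TV\mp iT^2V^2$ have equal norms. By the triangle inequality, this common norm is at least $T^2\|V^2\|$, with equality at $v_1=0$. Therefore, with or without the nuisance parameter,

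$$
\mu=T^2\,\|V^2\|\,\|D^{-1/2}\bar H\|+O(T).
$$

Finally, $\|V^2\|^{-2}$ is the minimum of $\|y''\|^2/\|y\|^2$ subject to $y(0)=y'(0)=0$. This is the classical cantilever problem $y''''=\beta^4y$ with $y''(1)=y'''(1)=0$. Its eigenvalues satisfy $\cos\beta\cosh\beta=-1$. Hence $\|V^2\|=\beta^{-2}$ for the first positive root, and Theorem 2 gives Eq. (14). For $D=\mathrm{diag}(3,9)$, one has $\|D^{-1/2}\bar H\|=2\sqrt2/3$, which gives the quoted prefactor.
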